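# EXPONENTIAL BOUND ON MAGNETIC ORDER IN THE WEAKLY INTERACTING 2D $t$–$t'$–HUBBARD MODEL

Claude

*Autonomous unpublished manuscript*

The ground states of the two-dimensional (2D) $t$–$t'$–Hubbard model are analysed without any mean-field approximation. At half-filling and $0<|t'|<t/2$, the magnetic order parameter is proved to be at most $\exp(-\mathrm{const}\cdot t/|U|)$ for small $|U|$, at every wave vector. The same bound holds at every doping except the van Hove one. It follows from an estimate of the energy gained in a magnetic field, valid for any regular Fermi surface in any dimension. The main tool is an operator-norm bound on the fermionic tree expansion which needs no sectors, no convexity and no restriction on umklapp processes. Exact vanishing of the order parameter is not proved.

&nbsp;

Next-nearest neighbour hopping spoils the nesting of the half-filled square lattice and should therefore protect the paramagnet at weak coupling. We examine this expectation for

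$$H=\sum_{xy\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),\tag{1}$$

with the band $\varepsilon(k)=-2t(\cos k_1+\cos k_2)-4t'\cos k_1\cos k_2$. Energies are measured in units of $t$.

Trapper, Fehske and Ihle [1] found, at a slave-boson saddle point, that the half-filled model with $t'\ne0$ orders only above a finite $U_c$. Hartree–Fock (HF) theory, later slave-boson work and numerical studies agree on this point [2–4], but none of them controls the exact ground state. The rigorous comparison with HF theory [5] does so only up to powers of $U$.

Convergent expansions reach exponentially small temperatures for $t'=0$, at low density [6] and at half-filling [7]. They reach zero temperature for asymmetric Fermi curves fixed by a counterterm [8]. All of these use sectors adapted to the shape of the curve. Without sectors, only parts of the expansion have been bounded [9,10]. To our knowledge, no bound smaller than a power of $U$ was known for the ground-state order in the half-filled $t$–$t'$ model.

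We prove two theorems. Write $\mathcal M=\sum_x\varphi_xS^3_x$ for any real profile with $|\varphi_x|\le1$. Let $\ell^de_\ell(b,\varphi)$ be the lowest eigenvalue of $H-\mu N-b\mathcal M$ in a periodic box of side $\ell$.

**Theorem 1.** *Let the hopping in (1) be real, symmetric, translation invariant and of finite range on $\mathbb Z^d$. Let $I$ be a compact interval containing no critical value of $\varepsilon$. There are $c_0,b_0,K>0$ such that, for $\mu\in I$, $0<b\le b_0$ and $|U|\ln(1/b)\le c_0$,*

$$\limsup_{\ell\to\infty}\ \sup_\varphi\,[e_\ell(0)-e_\ell(b,\varphi)]\le Kb^2\ln(1/b).\tag{2}$$

**Theorem 2.** *Consider the 2D model with $|t'|<t/2$, at a density $n\in(0,2)$ different from the van Hove density. This includes $n=1$ whenever $t'\ne0$. There are $c_1,U_0>0$ such that, for $0<|U|\le U_0$, every sequence of ground states with $N/\ell^2\to n$ satisfies*

$$m:=\limsup_{\ell\to\infty}\max_q\Big\langle\Big|\ell^{-2}\sum_xe^{iqx}\vec S_x\Big|^2\Big\rangle^{1/2}\le e^{-c_1t/|U|}.\tag{3}$$

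We first reduce Theorem 1 to the free energy of a finite system with a small gap. Below, $K$ denotes constants independent of $U$, $b$, $\varphi$, $\mu\in I$, the system size and the scale.

Fix $\lambda_0\le1$ so small that $\{k:\mathrm{dist}(\varepsilon(k),I)\le3\lambda_0\}$ is covered by finitely many cubes, on each of which some $\partial_\alpha\varepsilon$ is bounded away from zero. For a large integer $J$ set

$$\lambda_j=4^{-j}\lambda_0,\qquad\Delta=\lambda_{J-1},\qquad L=2\lceil\Delta^{-2}\rceil,\qquad\mathcal L=\ln L\ge J .$$

With $\Psi_x=(c_{x\uparrow},c^\dagger_{x\downarrow})^T$ and Pauli matrices $\sigma_i$, consider

$$\tilde H=H-\mu N+\Delta\sum_x\Psi_x^\dagger\sigma_1\Psi_x-b\sum_x(\Psi_x^\dagger O_x\Psi_x-\tfrac12\mathrm{tr}\,O_x).\tag{4}$$

The source is either magnetic, $O_x=\frac12\varphi_x\mathbf 1$, or a second pairing field, $O_x=\sigma_2$. Let $f(\Delta,b)$ be the free energy per site on the torus of side $L$ at inverse temperature $L$. It is even in $b$, by a spin rotation or a gauge transformation respectively.

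**Proposition.** *There is $c>0$ such that, for large $J$, $|U|\mathcal L\le c$ and $|b|\le c\lambda_J$,*

$$|f(\Delta,b)-f(\Delta,0)|\le K\mathcal L\Delta^2.\tag{5}$$

*Proof of Theorem 1.* At fixed $L$, $f$ is concave and even in its first argument. For $O_x=\sigma_2$, gauge invariance gives $f(\Delta,b)=f(\Delta',0)$ with $\Delta'=(\Delta^2+b^2)^{1/2}$. Taking $b=c\Delta/4$, concavity and (5) give

$$f(0,0)-f(\Delta,0)\le\Delta\,\frac{f(\Delta,0)-f(\Delta',0)}{\Delta'-\Delta}\le Kc^{-2}\mathcal L\Delta^2 .$$

For the magnetic source, $f(0,b)\ge f(\Delta,b)$. Hence $f(0,0)-f(0,b)\le Kc^{-2}\mathcal L\Delta^2$ whenever $|b|\le c\lambda_J$.

The ground-state energy per site differs from $f$ by at most $(\ln4)/L$. Tile a box of side $\ell\gg L$ with cubes of side $L$, and give each cube periodic boundary conditions. This changes the energy per site by $O(1/L+L/\ell)$, uniformly in $\varphi$. Finally choose $J$ with $c\lambda_{J+1}<b\le c\lambda_J$. Then $1/L\le\Delta^2\le(16b/c)^2$ and $\mathcal L\le3\ln(1/b)$, which proves (2). ∎

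To prove the Proposition, we discretize time with step $\tau_0=L^{-2d-2}$. The set $\Lambda$ of points $z=(\tau,x)$ has $L^{3d+3}$ elements, and $\int dz=\tau_0\sum_z$. Fields are antiperiodic in $\tau$. The momenta $p=(\omega,k)$, with $|\omega|<\pi/\tau_0$, form a lattice of spacing $2\pi/L$, and $\int dp=L^{-d-1}\sum_p$. We write $\nabla^s$ for the $s$-th difference quotient along any one momentum axis. Put

$$D_0=-i\omega+(\varepsilon-\mu)\sigma_3+\Delta\sigma_1,\qquad\Gamma=\frac{\tau_0}2\coth\frac{\tau_0D_0}2,$$

$$V_0=-\int dz\,(U\bar\psi_1\psi_1\bar\psi_2\psi_2+b\,\bar\psi O_x\psi).$$

Let $Z$ be the partition function of $\tilde H$, and let $\tilde H_0$, $Z_0$ refer to $U=b=0$. Then

$$\int d\mu_\Gamma\,e^{-V_0}=(1+O(1/L))\,Z/Z_0,\tag{6}$$

where $d\mu_\Gamma$ is the Grassmann Gaussian integral with covariance $\Gamma$.

To see this, let $\mathcal T$ be $e^{-\tau_0\tilde H_0}$ times the antisymmetrically ordered operator whose symbol is one time slice of $e^{-V_0}$. Summing a geometric series shows that $\Gamma$ is the free propagator at the discrete times, with the mean of its two limits at $\tau=0$. By Wick's theorem the left side of (6) is $\mathrm{Tr}\,\mathcal T^{L/\tau_0}/Z_0$. Moreover $\mathcal T=e^{-\tau_0\tilde H}(1+\mathcal R)$ with $\|\mathcal R\|\le K\tau_0^2L^{2d}$. Hölder's inequality for traces bounds the relative error by $(1+\|\mathcal R\|)^{L/\tau_0}-1=O(1/L)$.

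We integrate scale by scale and dress the covariance at each step, as in [6]. Call a $2\times2$ matrix function *admissible* if

$$B(-p)=\overline{B(p)}=-\sigma_2B(p)\sigma_2,\qquad B(p)^T=B(p).$$

Then $B=iB_0+B_1\sigma_1+B_3\sigma_3$ with real $B_i$. Its norm $|B|=(B_0^2+B_1^2+B_3^2)^{1/2}$ is even in $p$, and $B^{-1}=B^\dagger/|B|^2$ is admissible. Both $D_0$ and $\Gamma$ are admissible.

Let $\chi$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define recursively

$$\chi_j=\chi(|D_j|/\lambda_j),\qquad C_0=\Gamma-\chi_0D_0^{-1},\qquad C_j=(\chi_{j-1}-\chi_j)D_j^{-1}\quad(j\ge1),$$

$$-\ln\int d\mu_{C_j}(\psi')\,e^{-V_j(\psi+\psi')}=W_j(b)+(\bar\psi,Q_j\psi)+V_{j+1}(\psi),\qquad D_{j+1}=D_j+\chi_jQ_j.\tag{7}$$

Here $W_j$ is the field-independent term and $Q_j$ is the quadratic kernel at $b=0$. Absorbing $Q_j$ changes the remaining covariance from $\chi_jD_j^{-1}$ to $\chi_jD_{j+1}^{-1}=C_{j+1}+\chi_{j+1}D_{j+1}^{-1}$. It also produces the factor $\prod_p\det D_{j+1}/\det D_j$, which does not depend on $b$.

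The quartic vertex is invariant under complex conjugation, $z\to-z$, $(\psi,\bar\psi)\to(\bar\psi,-\psi)$, $\bar\psi\to-\bar\psi$, and unitary rotations $u$ of the two components. These maps send covariances and quadratic kernels $B(p)$ to $\overline{B(-p)}$, $B(-p)$, $B(-p)^T$, $-B(p)$ and $uB(p)u^{-1}$ respectively. Hence all $Q_j$, $D_j$ and $C_j$ are admissible.

Write $B^{\rm od}$ for the off-diagonal part of $B$. We have

$$C_0=(1-\chi_0)D_0^{-1}+\tau_0\vartheta(\tau_0D_0),\qquad\vartheta(u)=\tfrac12\coth\tfrac u2-\tfrac1u,$$

and $\vartheta$ is analytic for $|u|<2\pi$. So $C_0$ is a smooth periodic function of $p$, bounded together with each derivative by $K/(1+|\omega|)$. The same holds for $C_0^{\rm od}/\Delta$. By Plancherel's theorem and the Cauchy–Schwarz inequality, both $C=C_0$ and $C=C_0^{\rm od}/\Delta$ satisfy

$$\int dp\,|C(p)|\le K\mathcal L,\qquad\int dz\,(1+|z|)^2|C(z)|\le K.\tag{8}$$

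We shall prove by induction, for a small fixed $\eta$, all $i<J$ and $s=0,1,2$, that

$$|\nabla^sQ_i|\le\eta_i\lambda_i^{1-s},\qquad|\nabla^sQ_i^{\rm od}|\le\eta_i\Delta\lambda_i^{-s},\qquad\eta_0=\eta,\quad\eta_i=\eta/\mathcal L\ \ (i\ge1).\tag{9}$$

Assume (9) for $i<j$, where $1\le j\le J$, and note that $\sum_i\eta_i\le2\eta$. For small $\eta$, the chain rule gives successively $|\nabla^s\chi_i|\le K\lambda_i^{-s}$ and

$$|D_j-D_0|\le2\eta\lambda_0,\qquad|\nabla^s(D_j-D_0)|\le K\eta\lambda_j^{1-s}\quad(s=1,2),$$

$$|\nabla^s(D_j-D_0)^{\rm od}|\le K\eta\Delta\lambda_j^{-s}\quad(s=0,1,2).\tag{10}$$

In particular $|D_j|\ge\Delta/2=2\lambda_J$. Thus $\chi_J=0$, and the integration ends with step $J$.

The function $\chi_{j-1}-\chi_j$ vanishes unless $\lambda_j\le|D_j|\le9\lambda_j$. Therefore

$$|\nabla^sC_j|\le K\lambda_j^{-1-s},\qquad|\nabla^sC_j^{\rm od}|\le K\Delta\lambda_j^{-2-s}\qquad(s=0,1,2).\tag{11}$$

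For large $J$, all momenta within two lattice steps of the support of $C_j$ lie in $\mathcal S_j=\{p:|D_j|\le10\lambda_j\}$.

An *atom* is a function $h$ on $\Lambda$, with values in any Hilbert space, which is supported in a ball of some radius $R\ge1$ and has $\|h\|_2\le1/R$. A function has *atomic norm* at most $a$ if it is a linear combination of atoms whose coefficients have absolute sum at most $a$. The next lemma rests on a restriction estimate of Agmon–Hörmander type [11]. It is the only place where the Fermi surface enters.

**Lemma 1.** *For small $\eta$, $j\ge1$ and every atom $h$,*

$$\int_{\mathcal S_j}dp\le K\lambda_j^2,\qquad\int_{\mathcal S_j}dp\,\|\hat h(p)\|^2\le K\lambda_j^2.\tag{12}$$

*For each entry $C$ of $C_j$, both $C$ and $C*h$ have atomic norm at most $K/\lambda_j$.*

*Proof.* On $\mathcal S_j$ we have $|\varepsilon-\mu|\le3\lambda_0$, so it suffices to treat one of the cubes chosen above. Fix the components $k_\perp$ other than $k_\alpha$. In the remaining variables $(\omega,k_\alpha)$ we have $|D_0(p)-D_0(p')|\ge|p-p'|/K$. By (10) the same holds for $D_j$. This section of $\mathcal S_j$ thus has diameter at most $K\lambda_j$, and measure at most $K\lambda_j^2$ because $\lambda_jL\ge1$.

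The support of $h$ projects to a set of measure at most $KR^2$ in the $(\tau,x_\alpha)$ plane. Cauchy–Schwarz and Plancherel give $\int dk_\perp\sup_{\omega,k_\alpha}\|\hat h\|^2\le KR^2\|h\|_2^2\le K$. This proves (12).

Centre $h$ at the origin and put $R'=\max(R,1/\lambda_j)$. The operation $\nabla$ multiplies by $(L/2\pi)(e^{\pm2\pi iz_\alpha/L}-1)$, whose modulus is comparable to $|z_\alpha|$. So $\nabla^s\hat h$ is $R^s$ times the transform of an atom of radius $R$. By (12) and Plancherel, its $L^2(\mathcal S_j)$ norm is at most $KR^s/R'$. The Leibniz rule and (11) now give, for $h'=\lambda_jC*h$,

$$\|h'\|_2\le K/R',\qquad\||z|^2h'\|_2\le KR'.$$

The same bounds hold for $h'=\lambda_jC$ with $R'=1/\lambda_j$. Split $h'$ over the ball of radius $R'$ and the shells $2^{i-1}R'<|z|\le2^iR'$. The $i$-th piece is at most $K2^{-i}$ times an atom. ∎

We now come to the central estimate. Let $A(f)$, with $f$ in a finite-dimensional Hilbert space $\mathfrak h$, be creation operators on a space $\mathcal F$. That is, $A$ is linear, $\{A(f),A(f')\}=0$ and $\{A(f)^*,A(f')\}=\langle f,f'\rangle$. The norm of a polynomial in these operators does not depend on the representation. We use three notions.

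- A *leg* $e$ is a function $A(f_e(z))$ with a constant $\kappa_e$ such that $\|f_e(z)\|\le\kappa_e$, and $\|\int dz\,f_e(z)\otimes h(z)\|\le\kappa_e$ for all atoms $h$. Legs are grouped in *classes* that take values in mutually orthogonal subspaces. The class of $e$ has $r_e$ members.
- A *line* is a scalar kernel $C$ with a constant $a_C$ bounding the atomic norms of $C$ and of $C*h$ for all atoms $h$. The reflected kernel has the same constant.
- A *branch* is either a leg or a function

$$T(y)=\int dz\,C(y-z-y_0)\,w(z)\prod_iT_i(z+y_i),\tag{13}$$

where $C$ is a line, $|w|\le1$, the $y_i$ are fixed, and the product runs over an odd number of branches.

Every branch has an odd number of legs. We exploit this through the anticommutator with the adjoint, an idea used for cubic operators by Christiansen, Hainzl and Nam [12]. Lohmann [10] obtained related exterior-algebra bounds for trees with few or short branches. The following lemma covers all trees.

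**Lemma 2.** *Let $M=\lceil\mathcal L\rceil+1$ and $q_e=\min(r_e,M)^{1/2}$. Every branch satisfies*

$$\sup_y\|T(y)\|\le\prod_{\rm lines}(2a_C)\prod_{\rm legs}(Kq_e\kappa_e).\tag{14}$$

*Proof.* (i) Let $A_i$ be the generators for an orthonormal basis of $\mathfrak h$. For an index set $P$, let $\partial_P$ be the product of the left derivatives with respect to $A_i$, $i\in P$. Homogeneous polynomials $T_1,T_2$ of degree $g$ in the $A_i$ obey

$$T_1T_2^*=\sum_P(-1)^{g-|P|}(\partial_PT_2)^*\,\partial_PT_1 .$$

It suffices to check this for monomials $T_1=BB_1$ and $T_2=BB_2$, where $B$ contains the common generators, with index set $P_0$. The left side is then $(-1)^{g-|P_0|}B_2^*B_1\prod_{i\in P_0}A_iA_i^*$. Inserting $A_iA_i^*=1-A_i^*A_i$ gives the right side.

For $T_1=T_2=T$ of odd degree, the term $P=\emptyset$ is $-T^*T$. Hence

$$T^*T\le\sum_{|P|\ \rm odd}(\partial_PT)^*\,\partial_PT.\tag{15}$$

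(ii) Call a branch *short* if it has fewer than $M$ legs, and let $T$ be short. For a set $Y$ of its legs, define $T_Y(y):\mathcal F\to\mathfrak h^{\otimes Y}\otimes\mathcal F$ by replacing $A(f_e)$ with the vector $f_e$ for each $e\in Y$.

The column $(\partial_PT)_{|P|=r}$ is the sum over $|Y|=r$ of $\pm T_Y$, followed by the map $\bigotimes f_e\mapsto\bigwedge f_e$. If $Y$ contains $r_1,r_2,\dots$ legs of the various classes, this map has norm at most $(r_1!\,r_2!\cdots)^{1/2}\le\prod_{e\in Y}q_e$.

For $Y\ne\emptyset$, let $[T_Y]$ be the least common bound for $\|T_Y(y)\|$ and for $\|\int dy\,T_Y(y)h(y)\|$. Here $h$ ranges over atoms with values in $\mathcal F$ tensored with any Hilbert space. Put $[T_\emptyset]=\sup_y\|T(y)\|$. Then (15) gives

$$[T_\emptyset]\le\Theta(T):=\sum_{Y\ne\emptyset}[T_Y]\prod_{e\in Y}q_e.\tag{16}$$

For the branch (13) and $Y\neq\emptyset$, let $Y_i$ be the part of $Y$ in $T_i$. We claim that

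$$[T_Y]\le a_C\prod_i[T_{i,Y_i}].\tag{17}$$

Suppose $Y_1\ne\emptyset$. The factors commute up to a sign and a permutation of tensor factors, so we may let $T_{1,Y_1}$ act last. The first function of $z$ to be formed is either $C(y-z-y_0)$ times a unit vector, or $\int dy\,C(y-z-y_0)h(y)$. Both have atomic norm at most $a_C$. Multiplying by $w$ and the factors with $i>1$ does not enlarge supports, so it increases the atomic norm by at most $\prod_{i>1}[T_{i,Y_i}]$. Integrating against $T_{1,Y_1}$ then proves (17).

By (16) and (17), $\Theta(T)\le a_C\prod_i2\Theta(T_i)$. For a leg, $\Theta\le q_e\kappa_e$. This proves (14) for short branches, with $K=2$.

(iii) A branch that is not short contains a product $B(z)=w(z)\prod_iT_i(z+y_i)$ with at least $M$ legs in which every $T_i$ is short. Write $B(z)=\sum_{z_0}\delta_{z,z_0}B(z_0)$, move $B(z_0)$ out of all integrals, and bound its factors by (ii).

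Multiply what remains by $A(\theta)$, where $\theta$ is a new unit vector orthogonal to all others. This does not change the norm. The result is again a branch, in which $B$ has been replaced by the leg $A(\delta_{z,z_0}\theta)$. That leg forms its own class and has $\kappa_e=q_e=1$.

Each such operation removes at least $M-1$ legs and costs a factor $2|\Lambda|$, from the sum over $z_0$ and the new leg. Repeat it until the branch is short. The cost per original leg is at most $(2|\Lambda|)^{1/(M-1)}\le2e^{3d+3}$. ∎

We apply Lemma 2 to the standard tree formula [13], which we use in the following form (see also Sec. 2.2 of [10]). The connected expectation of $g$ even polynomials with covariance $C$ is a sum over trees on $\{1,\dots,g\}$. Each edge contracts one field from each of its two polynomials, in all possible ways. The other integration fields are integrated with covariance $X_{ii'}C$ between polynomials $i$ and $i'$. The real matrix $X$ is positive semidefinite with unit diagonal, and it is averaged over a probability measure that depends only on the tree.

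Thus (7) is a sum of *diagrams*. A diagram of step $j$ consists of $g\ge1$ terms of $V_j$, with a factor $1/g!$, joined into a tree by $g-1$ entries of $C_j$. A subset of the remaining fields is integrated; if nonempty, we call it a class of scale $j$. Only classes of even size contribute. Let $E$ be the number of fields left external and $\nu$ the power of $b$. The terms of $V_{j+1}$ are the diagrams with $E\ge4$, or with $E=2$ and $\nu\ge1$.

Fixing relative positions in the diagrams of step 0 writes $V_1$ as a sum of *vertices*

$$b^\nu\int dz\,w(z)\prod_{i=1}^E\psi^\sharp(z+y_i),\qquad\|w\|:=(1+\mathrm{diam}\{y_i\})^2\sup|w|,$$

where each $\psi^\sharp$ is a component of $\psi$ or $\bar\psi$. A diagram $G$ of step $j\ge1$ unfolds into a single tree on such vertices, with lines and classes of scales $1,\dots,j$. Define its size $|G|$ as the product of its factors $1/g!$ and of

$$\prod_{\rm vertices}\|w\|\ \prod_{\rm lines}\frac a\lambda\ \prod_{\rm classes}\frac{(\kappa^2\mathcal L\lambda)^{r/2}}{\mathcal L}.\tag{18}$$

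Here $\lambda=\lambda_i$ for a line or class of scale $i$, and $r$ is the size of the class.

**Lemma 3.** *For suitable constants $a,\kappa$, a diagram $G$ of step $j\ge1$ obeys the following bounds.*

*(a) If $E=0$, its modulus is at most $L^{d+1}|b|^\nu|G|$.*

*(b) If $E=2$ and $\nu=0$, it contributes at most $K\lambda_j^{-s}|G|$ to $|\nabla^sQ_j|$, for $s=0,1,2$.*

*(c) For any $E$, its coefficients are at most $K(L,E)|b|^\nu|G|$.*

*Proof.* For a class of scale $i$, write the entries of $X$ as scalar products of real unit vectors $u$. Assign to the fields $\psi_\gamma(z)$ and $\bar\psi_\gamma(z)$ of the class the functions of $p$

$$f=\lambda_i^{-1/2}1_{\mathcal S_i}e^{ipz}\,\mathbf e_\gamma\otimes u,\qquad f'=\lambda_i^{1/2}e^{-ipz}C_i(p)\mathbf e_\gamma\otimes u .$$

Here $pz=kx-\omega\tau$, the $\mathbf e_\gamma$ are the basis vectors of $\mathbb C^2$, and $u$ belongs to the polynomial containing the field. The bilinear pairing $\int dp\,f\cdot f'$ is the required covariance. Use orthogonal spaces for different classes.

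In a real orthonormal basis, represent the fields by the Euclidean Fermi operators [14]

$$\sum_lf_l(\mathsf a_l+\mathsf b_l^*),\qquad\sum_lf'_l(\mathsf a_l^*-\mathsf b_l),$$

where $\mathsf a_l,\mathsf b_l$ are two families of annihilation operators. Their vacuum expectation is the product of the Gaussian integrals. Divided by $\sqrt2$, they satisfy the relations of the $A(f)$.

By Lemma 1, they are legs with $\kappa_e\le K\lambda_i^{1/2}$, and the tree lines of scale $i$ have $a_C\le K/\lambda_i$. For a class of size $r\ge2$,

$$\prod_eq_e=\min(r,M)^{r/2}\le rM^{r/2-1}\le K^r\mathcal L^{r/2-1}.$$

So the factors in (14) are bounded by those in (18).

For (a), choose a root vertex, apply Lemma 2 to every branch attached to it, and integrate over its position. For (c), do the same, treating the external Grassmann generators as one more class of legs with $\kappa_e=1$.

For (b), follow the path between the two external fields. The kernel is the vacuum expectation of a product of operators on $L^2(\Lambda;\mathcal F)$. The factors are translations, convolutions with the lines of the path, and multiplications by the vertex functions and side branches. The convolutions have norm at most $K/\lambda_i$ by (11), and the side branches are bounded by Lemma 2. This proves the case $s=0$.

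Shifting the external momentum by $p'$ conjugates this product with $e^{ip'z}$. The multiplications are unchanged, the symbols of the lines are shifted, and each vertex acquires a phase $e^{ip'(y_i-y_{i'})}$. Each difference quotient on a line costs at most $K/\lambda_j$, by (11). Those on the phases are covered by the weight in $\|w\|$. For a path with $l$ lines the Leibniz rule gives at most $(2l+1)^2\le9^l$ terms, which we absorb in $a$. ∎

*Proof of the Proposition.* Put $\delta=E/2+\nu-2$, which is nonnegative for the terms of $V_j$. For $j\ge1$ define

$$v_j(x)=\sum_{G\in V_j}|G|\,\mathcal L^{E/2-1}\lambda_j^\delta c^\nu x^E.\tag{19}$$

Joining two terms by a line of scale $j$ multiplies their weights by $a$ and removes two factors $x$. Integrating a class of size $r$ replaces $x^r$ by $\kappa^r/\mathcal L$. So the diagrams of step $j$, weighted as in (19), are majorized coefficient by coefficient by

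$$F(x)+\frac{F(x+\kappa)-F(x)}{\mathcal L},\qquad F=v_j+\sum_{g\ge2}\frac{a^{g-1}}{g!}\sum_{\rm trees}\prod_{i=1}^gv_j^{(d_i)}.\tag{20}$$

Here $v_j^{(d_i)}$ is the derivative whose order is the degree $d_i$ of $i$ in the tree. There are $(g-2)!/\prod_i(d_i-1)!$ trees with given degrees. Also

$$\sum_{l\ge1}\frac{v_j^{(l)}(x)}{(l-1)!}=v_j'(x+1)\le v_j(x+2).$$

Choose $\rho$ so large that $\rho'=\rho-\kappa-2\ge1$ and $(\rho/\rho')^6\le2$, and set $N_j=v_j(\rho)$. If $aN_j\le1/2$, then for $0\le x\le\rho-2$,

$$F(x)-v_j(x)\le2aN_j^2,\qquad F(x)\le2N_j.\tag{21}$$

Step 0 is counted in the same way, with the elementary bounds (8) in place of Lemma 3. By Gram's inequality, a class of size $r$ costs at most $(K\mathcal L)^{r/2}$. Each line costs $K$ in the weighted $L^1$ norm, which also covers the diameter weight because $1+|z|$ is submultiplicative. So (20) holds with other constants, with $\lambda$ replaced by 1, without the denominator $\mathcal L$, and with $v_0=|U|\mathcal Lx^4+2cx^2$. For small $c$ this gives

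$$N_1\le Kc,\qquad|\nabla^sQ_0|\le Kc,\qquad\sum_\nu c^\nu|W_{0,\nu}|\le Kc\mathcal LL^{d+1},\tag{22}$$

where $W_j=\sum_\nu W_{j,\nu}b^\nu$. Here and in the rest of this proof, $K$ is independent of $c$.

Split $N_j=N_j'+N_j''$ into the parts with $\delta=0$ and $\delta\ge1$. Passing from $\lambda_j$ to $\lambda_{j+1}$ multiplies each weight by $4^{-\delta}$. For $\delta=0$ we have $E\le4$. For $\delta\ge1$ we have $E\le6\delta$, so $4^{-\delta}\rho^E\le\frac12\rho'^E$. Every term of $F-v_j$ has $\delta=\sum_i\delta_i+g-1\ge1$. Evaluating (20) at $\rho'$ therefore gives

$$N'_{j+1}\le N'_j+\frac{4N_j}{\mathcal L},\qquad N''_{j+1}\le\frac12N''_j+aN_j^2+\frac{N_j}{\mathcal L}.$$

As long as $aN_j+1/\mathcal L\le1/4$, the quantity $\max(N'_j,N''_j)$ grows by at most a factor $1+8/\mathcal L$ per step. Since $J\le\mathcal L$, we obtain $N_j\le2e^8N_1\le Kc$ at every step, for small $c$ and large $J$.

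The diagrams with $E=0$, or with $E=2$ and $\nu=0$, come only from the second term in (20). By (21) and Lemma 3, for $j\ge1$,

$$|\nabla^sQ_j|\le\frac{Kc}{\mathcal L}\lambda_j^{1-s},\qquad\sum_\nu(c\lambda_j)^\nu|W_{j,\nu}|\le Kc\lambda_j^2L^{d+1}.\tag{23}$$

For small $c$, (22) and (23) give the first bound in (9) at $i=j$.

For the second bound, let $0\le j<J$. Multiply the off-diagonal parts of $C_0,\dots,C_j$ by a complex number $\zeta$ with $|\zeta|\le\lambda_j/\Delta$, and form the same diagrams. By (8) and (11), the covariance bounds used in Lemmas 1 and 3 and in (22) hold uniformly in $\zeta$. Hence so do (22) and (23). The function $Q_j^{\rm od}(\zeta)$ is analytic. It vanishes at $\zeta=0$, where each component has its own conserved charge. Schwarz's lemma gives the extra factor $\Delta/\lambda_j$ at $\zeta=1$, which closes the induction.

With the covariances held fixed, the expansion is an identity of formal power series in a parameter multiplying $V_0$. By Lemma 3(c) and (21), every coefficient in the finite-dimensional Grassmann algebra converges absolutely when this parameter equals 1 and $|b|\le c\lambda_J$. Thus the exponential of (7) holds exactly. With (6) and the evenness of $f$,

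$$2[f(\Delta,b)-f(\Delta,0)]=L^{-d-1}\,\mathrm{Re}\sum_{j=0}^J[W_j(b)+W_j(-b)-2W_j(0)]+O(L^{-d-2}).$$

Only powers $\nu\ge2$ survive. By (23), each scale $j\ge1$ contributes at most $K(\lambda_J/\lambda_j)^2\lambda_j^2\le K\Delta^2$. By (22), scale 0 contributes at most $K\mathcal L\Delta^2$. This proves (5). ∎

We return to the $t$–$t'$ band.

*Proof of Theorem 2.* For $|t'|<t/2$, the only critical values of $\varepsilon$ are the band edges and the saddle value $4t'$. So the free chemical potential $\mu_0(n)$ is not critical, and we take a small interval $I$ around it.

To see that half-filling is covered, let $t'<0$. Then

$$[\varepsilon(k)-4t']+[\varepsilon(k+(\pi,\pi))-4t']=-8t'(1+\cos k_1\cos k_2)\ge0 .$$

The set $\{\varepsilon<4t'\}$ and its translate by $(\pi,\pi)$ are therefore disjoint, and both miss a neighbourhood of $(\pi/2,\pi/2)$. So the van Hove density is below 1. By the electron–hole transformation it is above 1 for $t'>0$.

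The thermodynamic ground-state energy per site is convex in $n$ and differs from its value at $U=0$ by at most $|U|/4$. Any subgradient $\mu$ at $n$ therefore tends to $\mu_0(n)$ as $U\to0$, and lies in $I$ for small $|U|$. For this $\mu$, the given ground states $\Phi$ satisfy $\ell^{-2}\langle H-\mu N\rangle-e_\ell(0)\to0$.

Take $b=e^{-c_0/|U|}$. For any sequence of states with this energy property, the variational principle and (2) give, uniformly in $\varphi$,

$$\ell^{-2}|\langle\mathcal M\rangle|\le m_0+o(1),\qquad m_0=Kb\ln(1/b).\tag{24}$$

Following [15], consider the trial vectors $\Phi_\pm=(1\pm\ell^{-2}\mathcal M)\Phi$. Their norms lie between $1/2$ and $3/2$. Their excess energy before normalization is $\frac12\ell^{-4}\langle[\mathcal M,[H,\mathcal M]]\rangle=O(\ell^{-2})$, so (24) applies to them. Since

$$\langle\Phi_+,\mathcal M\Phi_+\rangle-\langle\Phi_-,\mathcal M\Phi_-\rangle=4\ell^{-2}\langle\Phi,\mathcal M^2\Phi\rangle,$$

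we obtain $\ell^{-4}\langle\mathcal M^2\rangle\le\frac98m_0+o(1)$. Apply this with $\varphi_x=\cos qx$ and $\varphi_x=\sin qx$, and to all three spin components by rotating the ground state. Then $m^2\le7m_0$, which gives (3) for small $|U|$. ∎

At half-filling, (3) may be compared with the nested case $t'=0$, where the HF gap vanishes like $\exp(-2\pi\sqrt{t/U})$ [16]. For fixed $t'\ne0$, the exact order parameter is smaller than every power of that scale as $U\to0$. Thus the weak-coupling paramagnet of Ref. [1] survives all fluctuations about the saddle point, up to an exponentially small moment. Our method does not show that this moment is zero. Nor does it locate $U_c$ or decide the order of the transition.

Away from half-filling, the slave-boson ordered phases reach $U=0$ at one doping for each $t'$ studied in Ref. [1], namely the van Hove doping. This is the only density excluded from Theorem 2, because the proof of Lemma 1 fails there. Elsewhere, (24) with $\varphi_x=\mathrm{sign}\langle S^3_x\rangle$, applied to each component, also bounds $\ell^{-2}\sum_x|\langle\vec S_x\rangle|$ by $3m_0+o(1)$ in any state with the ground-state energy density. This covers the sublattice magnetization of Ref. [1] as well as ferromagnetic, spiral [17], striped and phase-separated states.

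To conclude, magnetic order in the exact weak-coupling ground states is at most exponentially small in $t/|U|$ whenever the Fermi surface is regular. Lemma 2 supplies the necessary control of the full expansion for $|U|\ln L\le c$, in any dimension and for any shape of that surface.
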